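\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm, amsmath, amssymb, amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{alg}{The algorithm}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\Dis}{Dis}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Unavoidable traces and a conjecture of Balogh and Bollob\'as}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh and Bollob\'as proved in 2005 that a set system with no $k$-star, $k$-costar or $k$-chain as a trace has bounded size, however large its ground set is. They conjectured that the size is at most $k^{O(k)}$. The best previous bound, due to Anstee and Lu, was $2^{O(k^2)}$. In this paper, we prove the conjecture. We derive it from a Sauer--Shelah-type inequality over arbitrary finite alphabets, whose proof resembles the shattering-strength method of Gao, Ma, Rong and Tran. The same inequality determines the exponent in the off-diagonal problem with long chains up to a constant factor, and improves the multicoloured and ordered theorems of Anstee and Lu.
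\end{abstract}

\maketitle

\section{Introduction}

Traces are among the basic objects of extremal set theory; see the surveys \cite{AS25,LMR25}. If $\mH$ is a family of subsets of a finite set $Z$ and $S\subseteq Z$, the \textbf{trace} of $\mH$ on $S$ is $\{F\cap S\colon F\in\mH\}$. The Sauer--Shelah Lemma \cite{Sau72,She72,VC71} says that once $|\mH|>\sum_{i<k}\binom{|Z|}{i}$, the trace of $\mH$ on some $k$-set is its whole power set. The threshold has to grow with $|Z|$. Indeed, the singletons, their complements, and the initial segments of a linear order are three arbitrarily large families, none of which has a full trace on even two points. Balogh and Bollob\'as \cite{BB05} showed that every sufficiently large family has a large trace of one of these three kinds. Results of this type also appear in \cite{DOOV96,Gra04}.

This paper concerns the quantitative form of their theorem. We prove the bound that they conjectured, by means of an inequality in which the ground set does not appear, and we apply that inequality to matrices over larger alphabets.

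\subsection{Stars, costars and chains}

We say that $\mH$ has a \textbf{$k$-star} if there are points $z_1,\ldots,z_k\in Z$ and members $F_1,\ldots,F_k\in\mH$ such that $z_i\in F_j$ exactly when $i=j$. Replacing the condition $i=j$ by $i\ne j$ defines a \textbf{$k$-costar}, and replacing it by $i\le j$ defines a \textbf{$k$-chain}. Let $f(s,t)$ be the largest size of a family, on any finite ground set, with no $s$-star, no $s$-costar and no $t$-chain. Write $f(k)=f(k,k)$.

Balogh and Bollob\'as \cite{BB05} proved that $f(k)\le(2k)^{2^k}$, and Balogh, Keevash and Sudakov \cite{BKS05} gave a simpler proof of a slightly weaker bound. The following conjecture is stated here in the form recorded by Anstee and Lu \cite[Section 1]{AL14}.

\begin{conjecture}[\cite{BB05}]\label{conj:BB}
There is a constant $c$ such that $f(k)<k^{ck}$ for every $k\ge2$.
\end{conjecture}

The closest earlier result is the bound $f(k)\le 2^{O(k^2)}$ of Anstee and Lu \cite{AL14}. They associate a tree with the family, bound its depth by $O(k)$ using shattering, and bound its branching by $2^{O(k)}$ using Ramsey's theorem. Our first result settles the conjecture.

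\begin{theorem}\label{thm:main}
For all $s,t\ge2$ we have $f(s,t)\le(st)^{64s}$. In particular, $f(k)\le k^{128k}$ for every $k\ge2$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(i)] A standard product construction gives $f(s,t)\ge(t/(s-1))^{s-1}$; see Appendix~\ref{sec:lower}. Hence $\log f(s,t)=\Theta(s\log t)$, with absolute constants, throughout the range $t\ge s^2$.
\item[(ii)] Anstee and Lu also quote a lower bound of the form $f(k)\ge k^{c'k}$. It would make Theorem~\ref{thm:main} sharp on the diagonal as well, up to the constant in the exponent. We have not verified that bound, and nothing here depends on it.
\item[(iii)] Suppose that $n$ vertices on one side of a bipartite graph have distinct neighbourhoods. By Theorem~\ref{thm:main}, the graph has an induced matching, co-matching or half graph of order $\Omega(\log n/\log\log n)$. The previous guarantee was $\Omega(\sqrt{\log n})$. The incidence graph of a power set shows that one cannot ask for more than $O(\log n)$.
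\end{itemize}
\end{remarks}

\subsection{A Sauer--Shelah-type bound for ladders}

One definition covers stars, costars and chains, and it makes sense over any alphabet. Let $\mH\subseteq[r]^Z$ and $\alpha,\beta\in[r]$, where $\alpha=\beta$ is allowed. An \textbf{$(\alpha,\beta)$-ladder} of length $m$ is a sequence $(z_1,h_1),\ldots,(z_m,h_m)$ in $Z\times\mH$ such that
\[
h_j(z_i)=\alpha\ \text{ for } j<i,\qquad h_i(z_i)\ne\alpha,\qquad h_j(z_i)=\beta\ \text{ for } j>i.
\]
These conditions force the $z_i$ to be distinct and the $h_i$ to be distinct. Let $\lambda_{\alpha\beta}(\mH)$ be the largest length of an $(\alpha,\beta)$-ladder. The \textbf{ladder strength} of $\mH$ is
\[
\Lambda(\mH)=\prod_{\alpha,\beta\in[r]}\lambda_{\alpha\beta}(\mH).
\]
We also use the \textbf{Natarajan dimension} $\dim_2(\mH)$ from \cite{Nat89}. It is the largest size of a set $S\subseteq Z$ on which the projection of $\mH$ contains a product of two-element sets. For $r=2$ it is the VC dimension.

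\begin{theorem}\label{thm:ladder}
Let $r\ge2$ and $\sigma\ge d\ge1$ be integers. Let $\mH\subseteq[r]^Z$ have at least two members, and suppose that $\dim_2(\mH)\le d$ and $\sum_{\alpha\in[r]}\lambda_{\alpha\alpha}(\mH)\le\sigma$. Then
\[
|\mH|\le2\Big(\frac{6er^2\sigma}{d}\Big)^{dD},\qquad\text{where } D=\big\lceil\log(8r)\cdot\log\Lambda(\mH)\big\rceil+1.
\]
\end{theorem}

The scheme of the proof resembles that of Gao, Ma, Rong and Tran \cite[Section 3]{GMRT23}, who extended an argument of Alon, Hanneke, Holzman and Moran \cite{AHHM21}. They run an algorithm on each concept and count the records it can produce. The records are short because a potential, the shattering strength, falls by a constant factor at each recorded step. It falls because a set shattered by all the sibling subclasses extends to a larger shattered set.

The shattering strength depends on the size of the ground set, whereas our potential is the ladder strength. There are two other differences. First, ladders in two subfamilies can be joined only if each subfamily is constant on the coordinates used by the other. To arrange this, each round of our algorithm reads a random batch of $O(\sigma)$ coordinates. Second, our potential is attached to a subfamily together with a set of coordinates, and both shrink during the analysis.

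Two ingredients are borrowed. The batches are analysed with a leave-one-out estimate from active learning, where it is phrased in terms of the star number \cite{HY15,Han16}. Multiplying the sizes of competing homogeneous structures is a familiar device in work on the Erd\H{o}s--Hajnal conjecture \cite{EH89,APPRS05}.

\subsection{Applications to matrices}

An \textbf{$r$-matrix} is a matrix with entries in $[r]$. For distinct $\alpha,\beta\in[r]$, let $I_\ell(\alpha,\beta)$ be the $\ell\times\ell$ matrix with $\alpha$ on the diagonal and $\beta$ elsewhere. Let $T_\ell(\alpha,\beta)$ be the $\ell\times\ell$ matrix with $\alpha$ below the diagonal and $\beta$ elsewhere. We call these the \textbf{basic matrices} of order $\ell$. A matrix $F$ is a \textbf{configuration} in $A$ if some submatrix of $A$ becomes $F$ after a permutation of its rows and of its columns.

Anstee and Lu \cite{AL14} proved that an $r$-matrix with more than $2^{c_r\ell^2}$ distinct columns has a basic matrix of order $\ell$ as a configuration. They also proved an ordered version with the bound $2^{c_r\ell^4}$. Theorem~\ref{thm:ladder} improves both results.

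\begin{theorem}\label{thm:matrices}
For every $r\ge2$ there is a constant $c_r$ such that the following hold for every $\ell\ge2$ and every $r$-matrix $A$ with $n$ distinct columns.
\begin{itemize}
\item[(a)] If $n>\ell^{c_r\ell}$, then some basic matrix of order $\ell$ is a configuration in $A$.
\item[(b)] If $n>\ell^{c_r\ell^2}$, then some basic matrix of order $\ell$, with its columns in the original or the reverse order, is a submatrix of $A$.
\end{itemize}
\end{theorem}

\subsection{Notation and organization}

We write $[r]=\{1,\ldots,r\}$, and $\log$ is the binary logarithm. Ground sets are finite, and their elements are also called coordinates. For $h\in[r]^Z$ and $S\subseteq Z$, the restriction of $h$ to $S$ is $h|_S$, and $\mH|_S=\{h|_S\colon h\in\mH\}$. We put $\pi_{\mH}(M)=\max\{|\mH|_S|\colon S\subseteq Z,\ |S|\le M\}$.

Section~\ref{sec:algorithm} describes the algorithm and reduces Theorem~\ref{thm:ladder} to a bound on the number of rounds that it needs. That bound is proved in Section~\ref{sec:strength}. Theorems~\ref{thm:main} and~\ref{thm:matrices} are deduced in Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} poses a question.

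\section{A Sauer--Shelah-type bound for ladders}\label{sec:algorithm}

In this section and the next, $\mH$, $r$, $\sigma$ and $d$ are as in Theorem~\ref{thm:ladder}. Most of the work goes into the following lemma. It produces a random process that shrinks $\mH$ at a controlled rate and yet soon reaches a single member.

\begin{lemma}\label{lem:process}
There is a random sequence $\mH=\mH^0\supseteq\mH^1\supseteq\cdots$ of nonempty families such that, for every $j\ge0$,
\begin{itemize}
\item[(P1)] $\EE\big[1/|\mH^j|\big]\le\pi_{\mH}(12\sigma)^j/|\mH|$;
\item[(P2)] $\PP\big(|\mH^j|\ge2\big)\le2^{-j}\Lambda(\mH)^{\log(8r)}$.
\end{itemize}
\end{lemma}

To estimate $\pi_{\mH}$ we use the following form of Natarajan's theorem. It is the case $k=2$ of \cite[Theorem 1.1]{GMRT23}, and for $r=2$ it is the Sauer--Shelah Lemma.

\begin{theorem}[\cite{GMRT23}]\label{thm:Natarajan}
Let $M>d\ge1$. If $\mG\subseteq[r]^{[M]}$ has $\dim_2(\mG)\le d$, then
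\[
|\mG|\le\sum_{i=0}^d\binom{M-i-1}{d-i}\binom r2^{d-i}r^i.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ladder} assuming Lemma~\ref{lem:process}]
Put $M=12\sigma$. Adding constant coordinates changes neither the size nor the Natarajan dimension of a family. Thus Theorem~\ref{thm:Natarajan} applies to $\mH|_S$ whenever $|S|\le M$. Both $\binom r2$ and $r$ are at most $r^2/2$, and $\sum_{i=0}^d\binom{M-i-1}{d-i}=\binom Md\le(eM/d)^d$. Hence
\begin{equation}\label{eq:pi}
\pi_{\mH}(12\sigma)\le\Big(\frac{6er^2\sigma}{d}\Big)^d.
\end{equation}
By (P2) and the choice of $D$, the family $\mH^D$ has exactly one member with probability at least $1/2$. So (P1) gives
\[
\frac12\le\EE\Big[\frac1{|\mH^D|}\Big]\le\frac{\pi_{\mH}(12\sigma)^D}{|\mH|},
\]
and the theorem follows from \eqref{eq:pi}.
\end{proof}

\paragraph{\bf Construction}
To each nonempty $\mG\subseteq\mH$ we attach a partial concept $c_{\mG}\in\{1,\ldots,r,\star\}^Z$. We set $c_{\mG}(z)=\alpha$ if every member of $\mG$ takes the value $\alpha$ at $z$, and $c_{\mG}(z)=\star$ if there is no such $\alpha$. The \textbf{disagreement set} of $\mG$ is
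\[
\Dis(\mG)=\{z\in Z\colon c_{\mG}(z)=\star\}.
\]
It is empty exactly when $|\mG|=1$. For $g\in\mG$ and $S\subseteq Z$, the \textbf{cell} of $g$ over $S$ is
\[
\mG[g,S]=\{g'\in\mG\colon g'|_S=g|_S\}.
\]
The next lemma supplies the batches of coordinates that the algorithm reads.

\begin{lemma}\label{lem:batch}
For every nonempty $\mG\subseteq\mH$ there is a probability distribution $\nu_{\mG}$ on the subsets of $Z$ of size at most $12\sigma$ with the following property. If $S\sim\nu_{\mG}$, and $g\in\mG$ is uniform and independent of $S$, then
\begin{equation}\label{eq:batch}
\PP\big(z\in\Dis(\mG[g,S])\big)\le\tfrac1{12}\qquad\text{for every } z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=12\sigma$. Consider the finite zero-sum game in which one player chooses $S\subseteq Z$ with $|S|\le M$, the other chooses $z\in Z$, and the first pays the second $\PP_g(z\in\Dis(\mG[g,S]))$. By the minimax theorem, it is enough to show that against every distribution $\mu$ on $Z$, the first player can keep the expected payment at most $1/12$.

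Draw $z_0,z_1,\ldots,z_M$ independently from $\mu$, and fix $g\in\mG$. Call an index $i$ \emph{essential} if
\[
z_i\in\Dis\big(\mG[g,\{z_j\colon j\ne i\}]\big).
\]
For each essential $i$ there is $g_i\in\mG$ with $g_i(z_i)\ne g(z_i)$ and $g_i(z_j)=g(z_j)$ for all $j\ne i$. Given $\alpha\in[r]$, the pairs $(z_i,g_i)$ with $i$ essential and $g(z_i)=\alpha$ form an $(\alpha,\alpha)$-ladder. Hence at most $\sum_\alpha\lambda_{\alpha\alpha}(\mH)\le\sigma$ indices are essential.

By symmetry, the index $0$ is essential with probability at most $\sigma/(M+1)\le1/12$. This holds for every $g$, so the random set $S=\{z_1,\ldots,z_M\}$ is a suitable reply to $\mu$.
\end{proof}

Fix such a distribution $\nu_{\mG}$ for every $\mG$. A \textbf{random cell} of $\mG$ is $\mG[g,S]$, with $S$ and $g$ distributed as in Lemma~\ref{lem:batch}.

\begin{alg}
The input is a member $h\in\mH$. Start with $\mH^0=\mH$. Round $j=1,2,\ldots$ consists of three steps.

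\noindent(1) Draw a set $S_j$ from $\nu_{\mH^{j-1}}$, using fresh randomness.

\noindent(2) Record the values $h|_{S_j}$.

\noindent(3) Put $\mH^j=\mH^{j-1}[h,S_j]$.
\end{alg}

We run the algorithm on a uniformly random $h\in\mH$. A given history of the first $j-1$ rounds has the same probability for all inputs in $\mH^{j-1}$, and probability zero for the other inputs. Conditioned on this history, $h$ is therefore uniform on $\mH^{j-1}$. Thus $(\mH^j)_{j\ge0}$ is a Markov chain, each step of which passes to a random cell.

\begin{proof}[Proof of Lemma~\ref{lem:process}, property (P1)]
Fix $\mG\subseteq\mH$ and a set $S$ with $|S|\le12\sigma$. There are $|\mG|_S|$ cells over $S$, and a uniform $g\in\mG$ lies in the cell $\mA$ with probability $|\mA|/|\mG|$. Hence
\[
\EE_g\Big[\frac1{|\mG[g,S]|}\Big]=\frac{|\mG|_S|}{|\mG|}\le\frac{\pi_{\mH}(12\sigma)}{|\mG|}.
\]
Averaging over $S$ and using induction on $j$, we obtain (P1).
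\end{proof}

\section{The ladder strength}\label{sec:strength}

This section proves (P2). For a nonempty $\mG\subseteq\mH$ and $U\subseteq Z$, let $\lambda_{\alpha\beta}(\mG,U)$ be the largest length of an $(\alpha,\beta)$-ladder whose pairs all lie in $U\times\mG$, and put
\[
\Lambda(\mG,U)=\prod_{\alpha,\beta\in[r]}\lambda_{\alpha\beta}(\mG,U).
\]
We need three properties of this potential. The last one plays the role of the shrinking inequality for the shattering strength in \cite{GMRT23}.

\begin{observation}\label{obs:strength}
Let $\mG\subseteq\mH$ be nonempty and let $U\subseteq Z$.
\begin{itemize}
\item[(a)] The numbers $\lambda_{\alpha\beta}(\mG,U)$ and $\Lambda(\mG,U)$ do not increase when $\mG$ or $U$ shrinks.
\item[(b)] If $U$ meets $\Dis(\mG)$, then $\Lambda(\mG,U)\ge1$.
\item[(c)] Let $\mA_1,\mA_2\subseteq\mG$ be nonempty, and let $U_1,U_2\subseteq U$. Suppose that for some $\alpha,\beta\in[r]$ we have $c_{\mA_2}=\beta$ on $U_1$ and $c_{\mA_1}=\alpha$ on $U_2$. Then $\Lambda(\mA_i,U_i)\le\frac12\Lambda(\mG,U)$ for some $i\in\{1,2\}$.
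\end{itemize}
\end{observation}

\begin{proof}
Part (a) is clear. For (b), take $z\in U\cap\Dis(\mG)$. For every $\alpha$ there is $g\in\mG$ with $g(z)\ne\alpha$, and the single pair $(z,g)$ is an $(\alpha,\beta)$-ladder for every $\beta$.

For (c), write down an $(\alpha,\beta)$-ladder in $U_1\times\mA_1$, followed by one in $U_2\times\mA_2$. The members used in the second ladder take the value $\beta$ at every coordinate of the first. The members used in the first take the value $\alpha$ at every coordinate of the second. So the concatenation is an $(\alpha,\beta)$-ladder, and
\[
\lambda_{\alpha\beta}(\mA_1,U_1)+\lambda_{\alpha\beta}(\mA_2,U_2)\le\lambda_{\alpha\beta}(\mG,U).
\]
Choose $i$ for which the summand is smaller, and bound the other factors of $\Lambda(\mA_i,U_i)$ by (a).
\end{proof}

Start at $\mG$ and pass to a random cell $j$ times. Let $w_j(\mG,U)$ be the probability that the disagreement set of the resulting family meets $U$. This quantity is monotone and subadditive in $U$. For $j\ge1$ it satisfies
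\begin{equation}\label{eq:mean}
w_j(\mG,U)=\EE\big[w_{j-1}(\mA,U)\big],\qquad\text{where $\mA$ is a random cell of $\mG$.}
\end{equation}

\begin{lemma}\label{lem:decay}
Put $K=\log(8r)$. For every $j\ge0$, every nonempty $\mG\subseteq\mH$ and every $U\subseteq Z$,
\[
w_j(\mG,U)\le2^{-j}\Lambda(\mG,U)^K.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Write $w=w_j(\mG,U)$ and $\Lambda=\Lambda(\mG,U)$. We may assume that $w>0$. If $j=0$, then $U$ meets $\Dis(\mG)$, and Observation~\ref{obs:strength}(b) gives $w=1\le\Lambda^K$. Let $j\ge1$.

Suppose first that some cell $\mA$ of $\mG$ has $w_{j-1}(\mA,U)\ge2w$. The induction hypothesis and Observation~\ref{obs:strength}(a) then give $2w\le2^{-(j-1)}\Lambda^K$, as required. So we may assume that every cell $\mA$ has $w_{j-1}(\mA,U)<2w$.

Call a cell $\mA$ \emph{heavy} if $w_{j-1}(\mA,U)\ge w/2$, and let $p$ be the probability that a random cell is heavy. By \eqref{eq:mean}, we have $w\le2wp+\frac w2(1-p)$, so $p\ge1/3$.

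\begin{proof}[Claim]\renewcommand{\qedsymbol}{}
There are cells $\mA_1,\mA_2$ of $\mG$ such that
\begin{equation}\label{eq:pair}
w_{j-1}\big(\mA_1,U\setminus\Dis(\mA_2)\big)\ge\frac w4\qquad\text{and}\qquad w_{j-1}\big(\mA_2,U\setminus\Dis(\mA_1)\big)\ge\frac w4.
\end{equation}
\end{proof}

To prove the claim, let $\mA_1,\mA_2$ be independent random cells of $\mG$, each conditioned on being heavy. Since $p\ge1/3$, inequality \eqref{eq:batch} yields
\begin{equation}\label{eq:quarter}
\PP\big(z\in\Dis(\mA_i)\big)\le\tfrac14\qquad\text{for every } z\in Z \text{ and } i\in\{1,2\}.
\end{equation}
Define the relative losses
\[
L_1=1-\frac{w_{j-1}(\mA_1,U\setminus\Dis(\mA_2))}{w_{j-1}(\mA_1,U)},\qquad
L_2=1-\frac{w_{j-1}(\mA_2,U\setminus\Dis(\mA_1))}{w_{j-1}(\mA_2,U)}.
\]
The denominators are positive because the cells are heavy, and both losses are nonnegative by monotonicity.

Fix $\mA_1$, and obtain $\mB$ from it by passing to a random cell $j-1$ times, independently of $\mA_2$. With probability $w_{j-1}(\mA_1,U)$, the set $U\cap\Dis(\mB)$ is nonempty. In that case let $z(\mB)$ be its first element in a fixed ordering of $Z$. If $z(\mB)\notin\Dis(\mA_2)$, then $\Dis(\mB)$ meets $U\setminus\Dis(\mA_2)$. Since $\mA_2$ is independent of $\mB$, inequality \eqref{eq:quarter} gives
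\[
\EE_{\mA_2}\Big[w_{j-1}\big(\mA_1,U\setminus\Dis(\mA_2)\big)\Big]\ge\tfrac34\,w_{j-1}(\mA_1,U).
\]
Thus $\EE[L_1]\le1/4$, and likewise $\EE[L_2]\le1/4$. Some pair of heavy cells therefore has $L_1+L_2\le1/2$. Each of its two losses is at most $1/2$, so this pair satisfies \eqref{eq:pair}. The claim is proved.

Fix $\mA_1,\mA_2$ as in the claim. Partition $U\setminus\Dis(\mA_2)$ into $r$ sets according to the value of $c_{\mA_2}$. By subadditivity, one of these sets, say $U_1$, has $w_{j-1}(\mA_1,U_1)\ge w/(4r)$. In the same way we find $U_2\subseteq U\setminus\Dis(\mA_1)$ on which $c_{\mA_1}$ is constant and for which $w_{j-1}(\mA_2,U_2)\ge w/(4r)$.

By Observation~\ref{obs:strength}(c), there is $i\in\{1,2\}$ with $\Lambda(\mA_i,U_i)\le\Lambda/2$. Applying the induction hypothesis to $(\mA_i,U_i)$ and using $2^K=8r$, we conclude that
\[
w\le4r\cdot w_{j-1}(\mA_i,U_i)\le4r\cdot2^{-(j-1)}\Big(\frac\Lambda2\Big)^K=2^{-j}\Lambda^K.\qedhere
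\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}, property (P2)]
A family has at least two members exactly when its disagreement set is nonempty. Hence $\PP(|\mH^j|\ge2)=w_j(\mH,Z)$, and (P2) is Lemma~\ref{lem:decay} with $\mG=\mH$ and $U=Z$.
\end{proof}

\section{Applications to unavoidable configurations}\label{sec:applications}

To apply Theorem~\ref{thm:ladder}, it remains to translate forbidden configurations into bounds on ladders. We use without comment that a subsequence of an $(\alpha,\beta)$-ladder is again an $(\alpha,\beta)$-ladder.

\subsection{An application to set systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mH$ have no $s$-star, no $s$-costar and no $t$-chain. We may assume that $|\mH|\ge2$. Identify sets with their indicator vectors, so that the alphabet is $\{0,1\}$ and $r=2$.

A $(0,0)$-ladder is a star, a $(1,1)$-ladder is a costar, and a $(0,1)$-ladder is a chain. In a $(1,0)$-ladder of length $t+1$ we have $h_j(z_i)=1$ exactly when $j<i$. The points $z_{t+1},z_t,\ldots,z_2$ and the members $h_t,h_{t-1},\ldots,h_1$, in these orders, then form a $t$-chain. Therefore
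\[
\lambda_{00}(\mH)\le s-1,\qquad\lambda_{11}(\mH)\le s-1,\qquad\lambda_{01}(\mH)\le t-1,\qquad\lambda_{10}(\mH)\le t,
\]
and so $\Lambda(\mH)\le(st)^2$. A full trace on $s$ points contains an $s$-star, so $\dim_2(\mH)\le s-1$.

Apply Theorem~\ref{thm:ladder} with $d=s-1$ and $\sigma=2(s-1)$. Here $6er^2\sigma/d=48e$. Since $\log(st)\ge2$, we have
\[
D\le8\log(st)+2\le9\log(st).
\]
Finally, $9\log(48e)<64$, and hence
\[
\log|\mH|\le1+64(s-1)\log(st)\le64s\log(st).\qedhere
\]
\end{proof}

\subsection{An application to multicoloured and ordered matrices}

For the ordered statement we use the Erd\H{o}s--Szekeres theorem \cite{ES35}: any sequence of more than $(m-1)^2$ distinct numbers has a monotone subsequence of length $m$.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
After deleting repeated columns, regard $A$ as a family $\mH\subseteq[r]^Z$ of size $n\ge2$, where $Z$ is the set of rows. Suppose that the conclusion of (a) or of (b) fails. Put $q=\ell-1$ in case (a) and $q=(\ell-1)^2$ in case (b). We will show that $n\le\ell^{O_r(q)}$, which proves the theorem.

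First, no matrix $I_{q+1}(\alpha,\beta)$ is a configuration in $A$. In case (a) this is part of our assumption. In case (b), list the diagonal entries of such a configuration in the order of their rows, and apply the Erd\H{o}s--Szekeres theorem to the positions of their columns. This gives $I_\ell(\alpha,\beta)$ or its column reversal as a submatrix, a contradiction.

An $(\alpha,\alpha)$-ladder of length more than $(r-1)q$ has $q+1$ pairs with the same diagonal value $h_i(z_i)=\gamma$, and these give the configuration $I_{q+1}(\gamma,\alpha)$. A product of more than $\binom r2q$ two-element sets has $q+1$ equal factors $\{\alpha,\beta\}$, and so it contains the configuration $I_{q+1}(\alpha,\beta)$. Hence
\[
\lambda_{\alpha\alpha}(\mH)\le(r-1)q\quad\text{for all }\alpha,\qquad\dim_2(\mH)\le\binom r2q.
\]

Next, let $\alpha\ne\beta$, and suppose that there is an $(\alpha,\beta)$-ladder of length $(2\ell)^4$. Two applications of the Erd\H{o}s--Szekeres theorem give a subladder of length $2\ell$ along which both the row positions and the column positions are monotone. List its pairs as $(z_1,h_1),\ldots,(z_{2\ell},h_{2\ell})$ with the rows increasing, reversing the list if necessary. The matrix $(h_j(z_i))$ has one of the symbols $\alpha,\beta$ everywhere below its diagonal and the other everywhere above it. Its odd rows and even columns form $T_\ell(\alpha,\beta)$ or $T_\ell(\beta,\alpha)$. This basic matrix, or its column reversal, is a submatrix of $A$, which is impossible in both cases. Thus $\lambda_{\alpha\beta}(\mH)<(2\ell)^4$.

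It follows that $\Lambda(\mH)\le(16r\ell^4)^{r^2}$. Apply Theorem~\ref{thm:ladder} with $d=\binom r2q$ and $\sigma=2d$. Then $D=O_r(\log\ell)$, and
\[
n\le2(12er^2)^{\binom r2qD}=\ell^{O_r(q)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have made no attempt to optimise the constants. The proof of Theorem~\ref{thm:main} gives somewhat more than a count. If $\mH$ has no $s$-star, no $s$-costar and no $t$-chain, then the algorithm identifies a uniformly random member of $\mH$, with probability at least $1/2$, after reading $O(s\log(st))$ coordinates.

Theorem~\ref{thm:ladder} also gives a better bound when the VC dimension is small. Suppose that $\mH$ has no $k$-star, $k$-costar or $k$-chain, and has VC dimension at most $d$, where $1\le d\le k-1$. Taking $\sigma=2(k-1)$ yields
\[
\log|\mH|=O\big(d\log(2k/d)\log k\big).
\]
On the other hand, the construction in Appendix~\ref{sec:lower} with $d$ blocks has at least $(k/d)^d$ members. We do not know whether the factor $\log(2k/d)$ in the upper bound is needed.

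\begin{question}
Is there an absolute constant $C$ such that every family of VC dimension at most $d$ with no $k$-star, $k$-costar or $k$-chain has at most $k^{Cd}$ members?
\end{question}

Theorem~\ref{thm:main} is the case $d=k-1$.

\appendix

\section{A lower bound for long chains}\label{sec:lower}

For completeness we include the construction behind the first remark after Theorem~\ref{thm:main}. Products of this kind are standard in the study of forbidden configurations; see \cite{AS25}.

\begin{proposition}
For all $q\ge1$ and $t\ge2$ there is a family of at least $(t/q)^q$ sets that has VC dimension at most $q$ and has no $(q+1)$-star, no $(q+1)$-costar and no $t$-chain. In particular, $f(s,t)\ge(t/(s-1))^{s-1}$.
\end{proposition}

\begin{proof}
Let $Z$ consist of $q$ disjoint linearly ordered blocks, each of size $N=\lfloor(t-1)/q\rfloor$. Let $\mH$ be the family of sets that meet every block in an initial segment, possibly empty. Then $|\mH|=(N+1)^q\ge(t/q)^q$. As $|Z|\le t-1$, there is no $t$-chain.

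If $z<z'$ lie in the same block, then every member containing $z'$ contains $z$. However, for any two points of a star, a costar or a set with full trace, each point belongs to a member that omits the other. Such a structure therefore uses at most one point from each block, and so it has at most $q$ points.
\end{proof}

For $t\ge s^2$, this proposition and Theorem~\ref{thm:main} give $\frac14s\log t\le\log f(s,t)\le96s\log t$.

\end{document}
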